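\documentclass{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sob}{\dot{\mathrm{H}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\overline{\nabla}{}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\begin{frontmatter}
\title{A Stochastic Calculus for Rosenblatt and Hermite Processes\\ on the Full Space of Integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}
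\begin{abstract}
An It\^o formula is proved for sums of a drift and of Skorokhod integrals with respect to Hermite processes of orders $1,\dots,k$. The integrands may be anticipating, and their sample paths may be arbitrary elements of the Sobolev spaces of distributions on which the integrals are defined. The formula holds for functions of H\"older class above $k+2H$, and it fails below this threshold. For integrands in the critical Lebesgue spaces, $\mathscr{C}^{k+1}$ functions suffice. In the Rosenblatt case $k=2$, this removes all the trace, boundedness, and path regularity hypotheses from the formula of \v{C}oupek, Duncan, and Pasik-Duncan. The number of Malliavin derivatives that is used cannot be reduced.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Hermite processes are the self-similar limits in non-central limit theorems for long-range dependent sequences \cite{DM,Taq}. The process of order $k$ lies in the $k$-th Wiener chaos and has a Hurst parameter $H\in(1/2,1)$. Order one gives the fractional Brownian motion $B^H$, and order two gives the Rosenblatt process $R^H$, a basic model of non-Gaussian noise with long memory.

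For fractional Brownian motions, It\^o formulas for Skorokhod integrals with random integrands are given in \cite{DHP,AN}. The integrands in these results are functions that satisfy absolute integrability conditions. On the other hand, even the space of deterministic integrands contains distributions, see \cite{Jol} and, for non-Gaussian integrators, \cite{CMO}.

The Skorokhod integral with respect to $R^H$ was introduced by Tudor \cite{Tud}, who also gave a conditional It\^o formula. Arras \cite{Arr15,Arr16} obtained formulas for smooth functions of $R^H$ by white-noise methods. More recently, Bellingeri and Ferrucci \cite{BF} developed a Wick integral that depends only on the law of the integrator and recovered a formula of Arras for polynomials.

The closest earlier result is due to \v{C}oupek, Duncan, and Pasik-Duncan \cite[Proposition 5]{CDP}. They show that processes of the form
\begin{equation}\label{eq:CDP}
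x_t=x_0+\int_0^t\vartheta_s\dd s+2c_H^{B,R}\int_0^t\varphi_s\,\delta B_s^{\frac H2+\frac12}+\int_0^t\psi_s\,\delta R^H_s
\end{equation}
keep this form under composition with $\mathscr{C}^3$ functions. Besides Malliavin differentiability and integrability of the coefficients, their theorem assumes that $x$ is H\"older continuous of an order above $1/2$. It also assumes a list of bounds and continuity properties for the fractional stochastic derivatives of $\varphi$, $\psi$, and $x$. Following a suggestion in \cite{Arr16}, they conjecture that an analogous formula holds for every Hermite order.

The purpose of this paper is to prove the formula with no condition in the time variable beyond the one needed to define the integrals. The results hold for every order $k$ and for vector-valued processes.
\begin{itemize}
\item Theorem \ref{thm:main} treats all sufficiently Malliavin differentiable and integrable integrands whose paths lie in the Sobolev spaces on which the integrals are defined. The function is of H\"older class above $k+2H$. The drift has finite $r$-variation for some $r<2$, and the resulting class of processes is stable under composition.
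\item Theorem \ref{thm:leb} shows that $\mathscr{C}^{k+1}$ functions suffice if the paths of the integrands lie in the critical Lebesgue spaces, and that these spaces are reproduced by the formula. For $k=2$, it gives the formula of \cite{CDP} without the hypotheses listed above. For general $k$, it has the conjectured form.
\item Proposition \ref{prop:sharp} shows that neither the threshold $k+2H$ nor the number of Malliavin derivatives can be lowered. It also shows that drifts of bounded variation are not sufficient in Theorem \ref{thm:main}.
\end{itemize}

Forward integrals are not used. As in the anticipating calculus of Nualart and Pardoux \cite{NP}, the formula is obtained from Riemann sums. Their convergence is shown in three steps.
\begin{enumerate}[label=\emph{Step \arabic*.},leftmargin=*]
\item An integral of any Hermite order is written as an integral with respect to a single fractional Brownian motion, with a distribution as the integrand.
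\item A maximal inequality shows that such an integral is continuous and has finite $q$-variation for every $q>2$. Its paths are therefore multipliers of the spaces of integrands.
\item The fractional stochastic derivatives of the integral are shown to have values on the diagonal. This follows from a weighted estimate for the Hilbert transform, and it replaces the trace hypotheses of \cite{CDP}.
\end{enumerate}

Section \ref{sec:prelim} fixes the notation. The three steps are carried out in Section \ref{sec:int}. The It\^o formulas are proved in Section \ref{sec:ito}, and their optimality is the subject of Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

The letter $E$ denotes a separable Hilbert space, and $a\lesssim b$ means $a\le Cb$ with a constant that does not depend on $E$ or on the functions and partitions involved. Fix $T>0$. A partition $\pi=\{t_i\}$ of $[0,T]$ has intervals $I_i=[t_i,t_{i+1})$, the last of which is closed. Limits in $\pi$ are taken as the mesh tends to zero. For a path $b$, set
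\[
b^\pi=\sum_i b_{t_i}\one_{I_i},\qquad
\|b\|_{V^q}=\sup_t|b_t|+\sup_\pi\Big(\sum_i|b_{t_{i+1}}-b_{t_i}|^q\Big)^{1/q}.
\]
The space $V^q$ is the closure of the step paths in this norm. One has $\|b^\pi\|_{V^q}\le\|b\|_{V^q}$. If $b$ is continuous and has finite $q_0$-variation for some $q_0<q$, then $b^\pi\to b$ in $V^q$, by interpolation with the supremum norm. If $A$ is continuous and $1/q+1/r>1$, Young's inequality \cite{You} gives
\begin{equation}\label{eq:young}
\Big\|\int_0^\cdot b\dd A\Big\|_{V^r}\lesssim\|b\|_{V^q}\|A\|_{V^r}.
\end{equation}

\subsection{Malliavin calculus}

Let $\fH=L^2(\R)$. Let $W$ be a two-sided Wiener process that generates the underlying $\sigma$-algebra, and let $W(h)$ be the Wiener integral of $h\in\fH$. The space $\D^{m,p}(E)$, $1<p<\infty$, is the closure of the $E$-valued polynomial random variables in the norm $\sum_{i\le m}\|D^iF\|_{L^p(\Omega;\fH^{\otimes i}\otimes E)}$, see \cite{Nua}. An element $U\in L^1(\Omega;\fH^{\otimes j}\otimes E)$ has the divergence $\delta^j(U)\in L^1(\Omega;E)$ if
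\[
\E[G\,\delta^j(U)]=\E\langle D^jG,U\rangle_{\fH^{\otimes j}}
\]
for all $G=\phi(W(h_1),\dots,W(h_N))$ with $\phi\in\mathscr{C}_b^\infty$. For polynomial $G$ and $U$, with $U$ symmetric in the second identity,
\begin{align}
D^m\delta(U)&=\delta(D^mU)+m\Sym D^{m-1}U,\label{eq:comm}\\
G\,\delta^j(U)&=\sum_{l=0}^j\binom jl\delta^{j-l}\big(\langle D^lG,U\rangle_{\fH^{\otimes l}}\big),\label{eq:prod}
\end{align}
where $\Sym$ is symmetrization in the variables of $\fH^{\otimes m}$, see \cite[Section 2]{NN}.

Let $Y(E)$ be either $E$ or $L^a(0,T;E)$ with $1<a<\infty$. Meyer's inequality for UMD spaces \cite[Proposition 6.9]{Maa} gives
\begin{equation}\label{eq:meyer}
\|\delta(U)\|_{L^p(\Omega;Y(E))}\lesssim\|U\|_{L^p(\Omega;Y(\fH\otimes E))}+\|DU\|_{L^p(\Omega;Y(\fH^{\otimes2}\otimes E))}.
\end{equation}
By \eqref{eq:comm} and \eqref{eq:meyer}, $\delta^j$ is bounded from $\D^{m+j,p}(\fH^{\otimes j}\otimes E)$ to $\D^{m,p}(E)$.

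The Leibniz rule for bounded bilinear maps and the chain rule are used freely. In particular, let $F\in\D^{n,p}(\R^d)$, and let $g\in\mathscr{C}^n$ satisfy $|\partial^mg(y)|\lesssim(1+|y|)^{a-m}$ for $m\le n$, where $n\le a<p$. Then $g(F)\in\D^{n,p/a}$, and its derivatives are given by Fa\`a di Bruno's formula.

\subsection{Hermite processes and Sobolev spaces}

Fix an integer $k\ge1$ and $H\in(1/2,1)$. For $0\le j\le k$, set
\[
\gamma=\frac{2(1-H)}{k},\qquad H_j=1-\frac{j\gamma}{2},\qquad\sigma_j=H_j-\frac12 .
\]
Thus $H_0=1$, $H_k=H$, and $0<\sigma_k\le\dots\le\sigma_1<1/2$.

For $0<|\sigma|<1/2$, let $\Sob^\sigma(E)$ be the homogeneous Sobolev space on $\R$ with the norm $\|g\|_\sigma^2=\int|\xi|^{2\sigma}|\hat g(\xi)|^2\dd\xi$. The spaces $\Sob^{\sigma}$ and $\Sob^{-\sigma}$ are dual to each other. For $1\le j\le k$, Sobolev's inequality gives
\begin{equation}\label{eq:sob}
\Sob^{\sigma_j}(E)\subset L^{2/(j\gamma)}(\R;E),\qquad L^{1/H_j}(\R;E)\subset\Sob^{-\sigma_j}(E).
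\end{equation}
Let $\cH_j(E)$ be the closure in $\Sob^{-\sigma_j}(E)$ of the step functions on $[0,T]$. The space $E$ is often omitted.

Let $e_s(y)=(s-y)_+^{\sigma_1-1}/\Gamma(\sigma_1)$. Then $\int e_s(y)e_t(y)\dd y=\kappa|s-t|^{-\gamma}$ with $\kappa=\mathrm{B}(\sigma_1,\gamma)/\Gamma(\sigma_1)^2$. For $1\le j\le k$, the operator $K_jg=\int g(s)e_s^{\otimes j}\dd s$ therefore satisfies
\[
\|K_jg\|_{\fH^{\otimes j}}^2=\kappa^j\iint g(s)g(t)|s-t|^{-j\gamma}\dd s\dd t=c_j\|g\|_{-\sigma_j}^2,\qquad c_j>0 .
\]
Hence $K_j$ extends to a multiple of an isometry from $\Sob^{-\sigma_j}$ into $\fH^{\otimes j}$. Its adjoint maps $\fH^{\otimes j}$ onto $\Sob^{\sigma_j}$ and is given by $(K_j^*h)(s)=\int h(y)e_s^{\otimes j}(y)\dd y$. By \eqref{eq:sob} applied to $K_j^*|h|$, this integral converges absolutely for almost every $s$. The adjoint is invariant under permutations of the variables of $h$, and
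\begin{equation}\label{eq:mult}
K_{l+m}^*(h\otimes h')=(K_l^*h)(K_m^*h'),\qquad l+m\le k.
\end{equation}
As in \cite{Arr16,CDP}, the fractional stochastic derivatives are $\nabla^l=K_l^*D^l$, with $\nabla^0$ the identity.

\begin{definition}
For $1\le j\le k$, the (unnormalized) \emph{Hermite process} of order $j$ and Hurst parameter $H_j$ is $Z^j_t=\delta^j(K_j\one_{[0,t]})$. Also, $Z^0_t=t$.
\end{definition}

If $k=2$, then, in the notation of \cite{CDP},
\begin{equation}\label{eq:dict}
B^{\frac H2+\frac12}=c^B_{\frac H2+\frac12}Z^1,\quad R^H=c_H^RZ^2,\quad c_H^{B,R}=c_H^R/c^B_{\frac H2+\frac12},\quad\nabla^1=\nabla^{\frac H2},\quad(\nabla^2F)(s)=(\nabla^{\frac H2,\frac H2}F)(s,s).
\end{equation}

\section{Stochastic integration}\label{sec:int}

\subsection{The spaces of integrands}

\begin{lemma}\label{lem:loc}
Let $0<\sigma<1/2$ and $\varrho=2/(1-2\sigma)$. Multiplication by the indicator of a bounded interval is bounded on $\Sob^{\pm\sigma}(E)$, uniformly in the interval. For disjoint bounded intervals $I_i$,
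\begin{align}
\Big\|\sum_i\one_{I_i}g_i\Big\|_\sigma^2&\lesssim\sum_i\|\one_{I_i}g_i\|_\sigma^2,\label{eq:upper}\\
\sum_i\|\one_{I_i}g\|_\sigma^\varrho&\lesssim\|g\|_\sigma^\varrho,\label{eq:lowerplus}\\
\sum_i\|\one_{I_i}u\|_{-\sigma}^2&\lesssim\|u\|_{-\sigma}^2.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Up to a constant, $\|g\|_\sigma^2$ equals $\iint|g(s)-g(t)|^2|s-t|^{-1-2\sigma}\dd s\dd t$. For $\sigma<1/2$, extension by zero is bounded on the Sobolev space of order $\sigma$ over $(0,1)$, see \cite[Chapter 1, Theorem 11.4]{LM}. Thus
\[
\|\one_Ig\|_\sigma^2\lesssim\iint_{I\times I}\frac{|g(s)-g(t)|^2}{|s-t|^{1+2\sigma}}\dd s\dd t+\|g\|_{L^\varrho(I)}^2
\]
for $I=(0,1)$, and by scaling for every $I$. Since $\varrho\ge2$ and $\Sob^\sigma\subset L^\varrho$, summation gives \eqref{eq:lowerplus}. In particular, $\one_I$ is uniformly bounded on $\Sob^\sigma$ and, by duality, on $\Sob^{-\sigma}$. For fixed $s$ and $t$, at most two of the differences $(\one_{I_i}g_i)(s)-(\one_{I_i}g_i)(t)$ are non-zero, which proves \eqref{eq:upper}. Finally, \eqref{eq:lower} is dual to the bound $\|\sum_i\one_{I_i}g_i\|_\sigma^2\lesssim\sum_i\|g_i\|_\sigma^2$.
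\end{proof}

By \eqref{eq:lower} and the density of step functions, for $u\in\cH_j$ the path $t\mapsto\one_{[0,t]}u$ is continuous in $\cH_j$ and its $V^2$-norm is $\lesssim\|u\|_{-\sigma_j}$.

The next lemma is a known decomposition argument, cf.\ \cite{CRS,KT}.

\begin{lemma}\label{lem:step}
Let $L$ be a linear map from $E$-valued step paths to a normed space, and suppose that $\|L(\sum_ib_i\one_{I_i})\|\le M(\sum_i|b_i|^\mu)^{1/\mu}$ for all partitions. Then $\|Lb\|\lesssim M\|b\|_{V^q}$ for $1\le q<\mu$.
\end{lemma}

\begin{proof}
Let $\|b\|_{V^q}=1$. Let $b^{(m)}$ start at $b_0$ and be reset to the current value of $b$ whenever it differs from that value by more than $2^{-m}$. Then $b^{(m)}$ has at most $2^{mq}+1$ steps, $|b-b^{(m)}|\le2^{-m}$, and $b^{(m)}=b$ for large $m$. Hence $\|Lb^{(0)}\|\lesssim M$ and $\|L(b^{(m+1)}-b^{(m)})\|\lesssim M2^{-m(1-q/\mu)}$, which is summable.
\end{proof}

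In the following lemma, the values of the two factors are multiplied by an arbitrary bounded bilinear map between Hilbert spaces. Paths on $[0,T]$ are extended by zero.

\begin{lemma}\label{lem:prod}
Let $1\le j,l,m\le k$. The pointwise product extends to bounded bilinear maps
\begin{enumerate}[label=\upshape(\alph*)]
\item $V^q\times\Sob^{\sigma_j}\to\Sob^{\sigma_j}$ and $V^q\times\cH_j\to\cH_j$, if $q<1/\sigma_j$;
\item $\Sob^{\sigma_l}\times\Sob^{\sigma_m}\to\Sob^{\sigma_{l+m}}$, if $l+m\le k$;
\item $\Sob^{\sigma_l}\times\cH_j\to\cH_{j-l}$, if $l<j$.
\end{enumerate}
In case {\upshape(b)}, restriction to the diagonal is also bounded from $\Sob^{\sigma_l}(\Sob^{\sigma_m}(E))$ to $\Sob^{\sigma_{l+m}}(E)$. Moreover,
\begin{enumerate}[label=\upshape(d)]
\item for $g\in\Sob^{\sigma_j}$ and $u\in\cH_j$, the path $t\mapsto\int_0^tg\cdot u\dd s$, defined as the pairing of $g$ with $\one_{[0,t]}u$, is continuous. Its $V^r$-norm is $\lesssim\|g\|_{\sigma_j}\|u\|_{-\sigma_j}$ for $r\ge2/(1+\gamma)$.
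\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma=\sigma_j$ and $b=\sum_ib_i\one_{I_i}$. By \eqref{eq:upper}, H\"older's inequality, and \eqref{eq:lowerplus},
\[
\|b\cdot g\|_\sigma^2\lesssim\sum_i|b_i|^2\|\one_{I_i}g\|_\sigma^2\lesssim\Big(\sum_i|b_i|^{1/\sigma}\Big)^{2\sigma}\|g\|_\sigma^2 .
\]
Lemma \ref{lem:step} gives the first claim, and the second follows by duality.

(b) Since $2\sigma_l+2\sigma_m=1+2\sigma_{l+m}>1$, one has $\int|\eta|^{-2\sigma_l}|\xi-\eta|^{-2\sigma_m}\dd\eta=c|\xi|^{-2\sigma_{l+m}}$ with $c<\infty$. The Fourier transform of $s\mapsto\Psi(s,s)$ is a multiple of $\int\hat\Psi(\eta,\xi-\eta)\dd\eta$, and by the Cauchy--Schwarz inequality
\[
|\xi|^{2\sigma_{l+m}}\Big|\int\hat\Psi(\eta,\xi-\eta)\dd\eta\Big|^2\le c\int|\eta|^{2\sigma_l}|\xi-\eta|^{2\sigma_m}|\hat\Psi(\eta,\xi-\eta)|^2\dd\eta .
\]
Integration in $\xi$ proves the claim about the diagonal. For products, take $\Psi(s,t)=g(s)\cdot h(t)$.

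(c) This is dual to (b).

(d) The increment over an interval $I$ is $\lesssim\|\one_Ig\|_{\sigma_j}\|\one_Iu\|_{-\sigma_j}$. By \eqref{eq:lowerplus} and \eqref{eq:lower}, the increments are bounded in $\ell^{r}$ for $1/r=1/\varrho+1/2=1-\sigma_j$, and $1-\sigma_j\ge(1+\gamma)/2$. Continuity follows from that of $t\mapsto\one_{[0,t]}u$.
\end{proof}

These products are associative whenever they are defined, because they extend pointwise products by density.

\begin{lemma}\label{lem:tri}
For $1\le l\le k$, the operator $(\mathcal{T}\Psi)(s)=\one_{[0,s]}\Psi(s)$ is bounded on $\Sob^{\sigma_l}(\cH_1(E))$.
\end{lemma}

\begin{proof}
By taking coordinates, assume that $E=\R$. The operator is bounded on the larger space $L^{2/(l\gamma)}(\R;\cH_1)$. It therefore suffices to estimate it on finite sums $\Psi$ of products $g(s)w(t)$ with $g\in\mathscr{C}_c^\infty$ and $w$ a step function on $[0,T]$. For these, $\mathcal{T}\Psi=\frac12(1+\operatorname{sgn}(s-t))\Psi$ and
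\[
\|\Psi\|^2=\int_\R\int_\R|\xi|^{2\sigma_l}|c-\xi|^{-2\sigma_1}|\hat\Psi(\xi,c-\xi)|^2\dd\xi\dd c .
\]
On the Fourier side, multiplication by $\operatorname{sgn}(s-t)$ is a multiple of the Hilbert transform in $\xi$ for fixed $c$. The weight is the quotient of the $A_1$ weights $|c-\xi|^{-2\sigma_1}$ and $|\xi|^{-2\sigma_l}$. Its $A_2$ constant is at most the product of their $A_1$ constants, which does not depend on $c$. By \cite{HMW}, the Hilbert transform is bounded on $L^2$ with an $A_2$ weight, with a bound that depends only on the $A_2$ constant.
\end{proof}

\subsection{Skorokhod-type integrals}

\begin{definition}
Let $1\le j\le k$ and $u\in L^1(\Omega;\cH_j(E))$. Whenever the divergence exists, set
\[
\int_Iu\,\delta Z^j=\delta^j\big(K_j(\one_Iu)\big).
\]
An integral with respect to $Z^0$ is an integral with respect to $\mathrm{d}s$.
\end{definition}

This extends the definitions in \cite{Tud,CDP}. The argument of $\delta^j$ must take values in $\fH^{\otimes j}$, and $K_j$ is a multiple of an isometry. Thus $\cH_j$ is the largest space of paths for which the definition makes sense. By Lemma \ref{lem:loc}, the integral is bounded from $\D^{m+j,p}(\cH_j(E))$ to $\D^{m,p}(E)$.

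A process is \emph{elementary} if it is a finite sum of products of a polynomial random variable and a step function on $[0,T]$. Elementary processes are dense in $\D^{m,p}(\cH_j(E))$. For $0\le j\le k$, let $\LL_j^{m,p}(E)$ be their closure in the norm
\[
\sum_{i=0}^m\|D^iu\|_{L^p(\Omega;L^{1/H_j}(0,T;\fH^{\otimes i}\otimes E))}.
\]
By \eqref{eq:sob}, $\LL_j^{m,p}\subset\D^{m,p}(\cH_j)$ for $j\ge1$. By Minkowski's inequality, $L^{1/H_j}(0,T;\D^{m,p})\subset\LL_j^{m,p}$ for $p\ge2$.

Fubini's theorem for step functions and Lemma \ref{lem:prod} give, for $h\in\fH^{\otimes l}$, $g\in\cH_j$, and $1\le l\le j$,
\begin{equation}\label{eq:contr}
\langle h,K_jg\rangle_{\fH^{\otimes l}}=K_{j-l}\big((K_l^*h)g\big),
\end{equation}
where $K_0$ is integration over $[0,T]$. Consequently, \eqref{eq:prod} becomes
\begin{equation}\label{eq:factor}
G\cdot\int_Iu\,\delta Z^j=\sum_{m=0}^j\binom jm\int_I(\nabla^{j-m}G)\cdot u\,\delta Z^m .
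\end{equation}
By Lemma \ref{lem:prod} and density, \eqref{eq:factor} holds for all $G\in\D^{j,p_1}(\R^d)$ and $u\in\D^{j,p}(\cH_j(\R^d))$ with $1/p_1+1/p<1$.

The next lemma reduces all orders to the first.

\begin{lemma}\label{lem:red}
There is a bounded linear operator $J_j:\D^{m+j-1,p}(\cH_j(E))\to\D^{m,p}(\cH_1(E))$ such that, for $m\ge1$,
\[
\int_0^tu\,\delta Z^j=\int_0^tJ_ju\,\delta Z^1,\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
Let $j\ge2$, and let $(h_a)$ be an orthonormal basis of $\fH^{\otimes(j-1)}$. For $g\in\cH_j$, set $\iota g=\sum_ah_a\otimes(K_{j-1}^*h_a)g$. By \eqref{eq:contr},
\[
c_1\sum_a\|(K_{j-1}^*h_a)g\|_{-\sigma_1}^2=\sum_a\|\langle h_a,K_jg\rangle\|_\fH^2=c_j\|g\|_{-\sigma_j}^2 .
\]
Thus $\iota$ is bounded from $\cH_j$ to $\fH^{\otimes(j-1)}\otimes\cH_1$, it commutes with indicators of intervals, and $(\mathrm{Id}\otimes K_1)\iota=K_j$. Set $J_ju=\delta^{j-1}(\iota u)$. The identity follows because $\delta^{j-1}$ commutes with the deterministic operator $K_1\one_{[0,t]}$ and $\delta\circ\delta^{j-1}=\delta^j$.
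\end{proof}

From now on, fix $r\in[2/(1+\gamma),2)$.

\begin{definition}
Let $n\ge0$ and $1<p<\infty$. An $\R^d$-valued process $A$ belongs to $\mathbb{A}^{n,p}$ if $A_t\in\D^{n,p}$ for all $t$ and each $D^mA$, $0\le m\le n$, has a continuous version with $\|D^mA\|_{V^r}\in L^p(\Omega)$. The class $\cX^{n,p}$ consists of the processes
\begin{equation}\label{eq:x}
x_t=A_t+\sum_{j=1}^k\int_0^tu^j\,\delta Z^j,\qquad A\in\mathbb{A}^{n,p},\quad u^j\in\D^{n+j,p}(\cH_j(\R^d)).
\end{equation}
\end{definition}

By Lemma \ref{lem:red}, every such process can be written as
\begin{equation}\label{eq:xv}
x=A+M,\qquad M_t=\int_0^tv\,\delta Z^1,\qquad v=\sum_{j=1}^kJ_ju^j\in\D^{n+1,p}(\cH_1(\R^d)).
\end{equation}
Regard $(\one_{I_i}v)_i$ as an $\ell^2$-valued integrand. Then
\begin{equation}\label{eq:eps}
\varepsilon_\pi(v):=\|(\one_{I_i}v)_i\|_{\D^{n+1,p}(\cH_1(\ell^2\otimes\R^d))}\longrightarrow0 .
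\end{equation}
Indeed, $\varepsilon_\pi(v)\lesssim\|v\|_{\D^{n+1,p}(\cH_1)}$ by \eqref{eq:lower}. For elementary $v$, \eqref{eq:sob} bounds $\varepsilon_\pi(v)^2$ by a multiple of $\sum_i|I_i|^{2H_1}$, which tends to zero. The general case follows by density.

\subsection{Sample paths}

The space $V^q$ is not a UMD space, so Meyer's inequality is not available for it. The following substitute costs one more derivative. Its proof uses the Gaussian rotation argument of Maurey and Pisier \cite{Pis}. Let $W'$ be an independent copy of $W$ on a space $\Omega'$, and let $\mathsf{I}_m^{W'}$ be its multiple Wiener--It\^o integral of order $m$.

\begin{lemma}\label{lem:rot}
Let $N$ be a norm on a finite-dimensional space $E$, and let $U$ be a polynomial random variable with values in $\fH\otimes E$. Then, for $p\ge1$,
\[
\|N(\delta(U))\|_{L^p(\Omega)}\le\sum_{m=0}^2\big\|N\big(\mathsf{I}_{m+1}^{W'}(D^mU)\big)\big\|_{L^p(\Omega\times\Omega')}.
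\]
\end{lemma}

\begin{proof}
For $z\in[0,1)$, let $P_z$ act as multiplication by $z^a$ on the $a$-th chaos. The processes $W_1=zW+\sqrt{1-z^2}\,W'$ and $W_2=\sqrt{1-z^2}\,W-zW'$ are independent copies of $W$. For a polynomial $S$ with values in $\fH^{\otimes m}\otimes E$,
\[
\delta^m(P_zS)=(1-z^2)^{-m/2}\,\E\big[\mathsf{I}_m^{W_2}(S(W_1))\,\big|\,W\big].
\]
To see this, multiply both sides by $\mathcal{E}(h)=\exp(W(h)-|h|^2/2)$ and take expectations. Since $W=zW_1+\sqrt{1-z^2}\,W_2$, both sides give $\E[\mathcal{E}(zh)\langle S,h^{\otimes m}\rangle]$. By Jensen's inequality,
\begin{equation}\label{eq:rot}
\|N(\delta^m(P_zS))\|_{L^p}\le(1-z^2)^{-m/2}\|N(\mathsf{I}_m^{W'}(S))\|_{L^p}.
\end{equation}
On the $a$-th chaos, $\delta^mD^m$ is multiplication by $a(a-1)\cdots(a-m+1)$. Hence the $m$-th derivative of $z\mapsto\delta(P_zU)$ is $\delta^{m+1}(P_zD^mU)$, and Taylor's formula gives
\[
\delta(U)=\delta(P_0U)+\delta^2(P_0DU)+\int_0^1(1-z)\,\delta^3(P_zD^2U)\dd z .
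\]
The claim follows from \eqref{eq:rot} because $\int_0^1(1-z)(1-z^2)^{-3/2}\dd z=1$.
\end{proof}

\begin{proposition}\label{prop:path}
Let $x\in\cX^{n,p}$ with $n\ge1$. For $0\le m\le n-1$, the process $D^mx$ has a continuous version, and $\|D^mx\|_{V^q}\in L^p(\Omega)$ for every $q>2$. Moreover, $\sum_i|x_{t_{i+1}}-x_{t_i}|^2\to0$ in probability.
\end{proposition}

\begin{proof}
It is shown first that, for $w\in\D^{2,p}(\cH_1(E))$, the integral has a continuous version with
\begin{equation}\label{eq:max}
\bigg\|\,\Big\|\int_0^\cdot w\,\delta Z^1\Big\|_{V^q}\bigg\|_{L^p(\Omega)}\lesssim\|w\|_{\D^{2,p}(\cH_1(E))}.
\end{equation}
For elementary $w$, the integral is continuous by \eqref{eq:factor} and the continuity of $Z^1$. By density, it suffices to prove \eqref{eq:max} for such $w$ and for the $V^q$-norm taken over a finite set $\mathsf{F}\ni0$, with a constant independent of $\mathsf{F}$. Apply Lemma \ref{lem:rot} to this norm and $U=(K_1\one_{[0,t]}w)_{t\in\mathsf{F}}$.

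Fix $\omega\in\Omega$ and $m\le2$. Set $h_t=K_1\one_{[0,t]}D^mw(\omega)$, and let $\tau(t)$ be the supremum of $\sum_i|h_{t_{i+1}}-h_{t_i}|^2$ over the partitions of $[0,t]$. Then
\[
|h_t-h_s|^2\le\tau(t)-\tau(s)\quad(s\le t),\qquad\tau(T)\lesssim\|D^mw(\omega)\|_{-\sigma_1}^2,
\]
the latter by \eqref{eq:lower}. Assume that $\tau(T)>0$. Linear interpolation of the map $\tau(t)/\tau(T)\mapsto h_t$, $t\in\mathsf{F}$, extended by a constant, gives a path on $[0,1]$ that is H\"older continuous of order $1/2$ with constant $3\tau(T)^{1/2}$. Apply $\mathsf{I}_{m+1}^{W'}$ to this path. All moments in a fixed chaos are equivalent, so by Kolmogorov's criterion the H\"older norm of order $1/q$ of the result has $L^p(\Omega')$-norm $\lesssim\tau(T)^{1/2}$. This H\"older norm dominates the $V^q$-norm of $(\mathsf{I}_{m+1}^{W'}(h_t))_{t\in\mathsf{F}}$. Integration in $\omega$ proves \eqref{eq:max}.

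By \eqref{eq:comm} and \eqref{eq:xv}, for $m\le n$,
\begin{equation}\label{eq:Dx}
D^mx_t=D^mA_t+m\Sym K_1\one_{[0,t]}D^{m-1}v+\int_0^tD^mv\,\delta Z^1 .
\end{equation}
The first two terms are continuous and have $V^2$-norms in $L^p$. If $m\le n-1$, then \eqref{eq:max} applies to the third.

Finally, $\sum_i|A_{t_{i+1}}-A_{t_i}|^2\to0$ because $A$ is continuous and $r<2$. By \eqref{eq:meyer} with values in $\ell^2$, the $L^p$-norm of $(\sum_i|M_{t_{i+1}}-M_{t_i}|^2)^{1/2}$ is $\lesssim\varepsilon_\pi(v)$, which tends to zero.
\end{proof}

\subsection{Fractional stochastic derivatives on the diagonal}

For fixed $t$, the function $s\mapsto(\nabla^lx_t)(s)$ is defined only almost everywhere. The next result gives a meaning to its value at $s=t$.

\begin{proposition}\label{prop:trace}
Let $x\in\cX^{n,p}$ with $n\ge k$, and let $1\le l\le k$. Then
\[
\nabla_\pi^lx:=\sum_i\one_{I_i}\nabla^lx_{t_i}
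\]
converges in $\D^{n-l,p}(\Sob^{\sigma_l}(\R^d))$. The limit is denoted by $\tr^lx$.
\end{proposition}

\begin{proof}
The two terms of \eqref{eq:xv} are treated separately. For a step path $b=\sum_ib_i\one_{I_i}$ with values in $\fH^{\otimes l}\otimes E$, set $Lb=\sum_i\one_{I_i}K_l^*b_i$. By Lemma \ref{lem:loc}, $\|Lb\|_{\sigma_l}^2\lesssim\sum_i|b_i|^2$. Choose $r_1\in(r,2)$. Lemma \ref{lem:step} gives $\|Lb\|_{\sigma_l}\lesssim\|b\|_{V^{r_1}}$. For $m\le n-l$, one has $D^m\nabla_\pi^lA=L((D^{m+l}A)^\pi)$, and $(D^{m+l}A)^\pi$ converges in $L^p(\Omega;V^{r_1})$ by dominated convergence. Hence $\nabla_\pi^lA$ converges.

For an elementary $E$-valued process $w$, define
\[
(\Theta w)(s)=\int_0^s(\nabla^lw_t)(s)\,\delta Z_t^1+l\kappa\int_0^s(\nabla^{l-1}w_t)(s)\,(s-t)^{-\gamma}\dd t,
\]
with $\Theta w=0$ for $s<0$. The operator $\Theta$ extends to a bounded operator
\begin{equation}\label{eq:Theta}
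\Theta:\D^{n+1,p}(\cH_1(E))\to\D^{n-l,p}(\Sob^{\sigma_l}(E)).
\end{equation}
Indeed, the first term is $\delta(K_1\mathcal{T}\nabla^lw)$, and $\nabla^lw\in\D^{n+1-l,p}(\Sob^{\sigma_l}(\cH_1(E)))$. It is therefore bounded by Lemma \ref{lem:tri} and Meyer's inequality. In the second term, the Riemann--Liouville integral of order $1-\gamma=2\sigma_1$ is applied in the variable $t$. This maps $\Sob^{-\sigma_1}$ boundedly to $\Sob^{\sigma_1}$, which settles the case $l=1$. For $l\ge2$, the result lies in $\Sob^{\sigma_{l-1}}(\Sob^{\sigma_1}(E))$ and is then restricted to the diagonal, so Lemma \ref{lem:prod} applies.

Note that $(K_1^*K_1g)(s)=\kappa\int g(t)|s-t|^{-\gamma}\dd t$. Together with \eqref{eq:comm} and \eqref{eq:mult}, this gives, for elementary $w$ and $a\in[0,T]$,
\[
\Theta(\one_{[0,a]}w)=\nabla^l\int_0^aw\,\delta Z^1\quad\text{on }(a,\infty),\qquad\Theta(\one_{[a,T]}w)=0\quad\text{on }(-\infty,a).
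\]
Both identities extend to $w=v$ by \eqref{eq:Theta}. On $I_i$, split $v$ at $t_i$ and $t_{i+1}$ to obtain
\[
\one_{[0,T]}\Theta v-\nabla_\pi^lM=\sum_i\one_{I_i}\Theta(\one_{I_i}v).
\]
By Lemma \ref{lem:loc}, the norm of the right-hand side is $\lesssim$ the norm of the $\ell^2$-valued element $(\Theta(\one_{I_i}v))_i$. By \eqref{eq:Theta} with $E=\ell^2\otimes\R^d$, the latter is $\lesssim\varepsilon_\pi(v)$, and \eqref{eq:eps} completes the proof.
\end{proof}

\subsection{An additional lemma}

Proposition \ref{prop:path} does not cover the highest derivative $D^nx$. Only its product with an integrand is needed.

\begin{lemma}\label{lem:top}
Let $x\in\cX^{n,p}$ with $n\ge1$ and $p>2$. If $u\in\D^{1,p}(\cH_k(\R^d))$, then $(D^nx)^\pi\otimes u$ converges in $L^{p/2}(\Omega;\cH_k)$. If $u\in\LL_k^{1,p}(\R^d)$, it converges in $L^{p/2}(\Omega;L^{1/H}(0,T))$.
\end{lemma}

\begin{proof}
Let $Y$ be $\cH_k$ or $L^{1/H}(0,T)$, respectively, and fix $q\in(2,1/\sigma_k)$. In both cases, multiplication $V^q\times Y\to Y$ is bounded. By \eqref{eq:Dx}, $D^nx_t=Q_t+\delta(U_t)$ with $U_t=K_1\one_{[0,t]}D^nv$, where $Q$, $U$, and $DU$ are continuous and have $V^2$-norms in $L^p$. Thus $Q^\pi$, $U^\pi$, and $DU^\pi$ converge in $L^p(\Omega;V^q)$. In particular, $Q^\pi\otimes u$ converges.

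Let $S=U^\pi-U^{\pi'}$ for two partitions. On each interval on which $S$ is constant, \eqref{eq:prod} with $j=1$ gives
\[
\delta(S)\otimes u=\delta(S\otimes u)+\langle S,Du\rangle_\fH .
\]
By \eqref{eq:meyer} with values in $Y$ and exponent $p/2>1$, and by H\"older's inequality,
\[
\|\delta(S)\otimes u\|_{L^{p/2}(\Omega;Y)}\lesssim\big(\|S\|_{L^p(\Omega;V^q)}+\|DS\|_{L^p(\Omega;V^q)}\big)\big(\|u\|_{L^p(\Omega;Y)}+\|Du\|_{L^p(\Omega;Y)}\big).
\]
The right-hand side tends to zero with the two meshes.
\end{proof}

\section{General It\^o formulas}\label{sec:ito}

Let $\Pi_l$ be the set of partitions of $\{1,\dots,l\}$ into non-empty blocks, and regard the derivative $\partial^mf$ of a function $f$ on $\R^d$ as a symmetric $m$-linear form. Define the $\R^d$-valued coefficients
\begin{equation}\label{eq:Phi}
\Phi_0=\partial f(x),\qquad\Phi_l=\sum_{P\in\Pi_l}\partial^{|P|+1}f(x)\big[(\tr^{|B|}x)_{B\in P},\,\cdot\,\big],\quad1\le l\le k.
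\end{equation}
For $d=1$, the first two are $\Phi_1=f''(x)\tr^1x$ and $\Phi_2=f''(x)\tr^2x+f'''(x)(\tr^1x)^2$.

\begin{theorem}\label{thm:main}
Let $n\ge k$, $2H-1<\theta\le1$, and $n+1+\theta\le\nu<p<\infty$. Let $f\in\mathscr{C}^{n+1}(\R^d)$ satisfy
\begin{equation}\label{eq:holder}
|\partial^{n+1}f(y)-\partial^{n+1}f(z)|\le C(1+|y|+|z|)^{\nu-n-1-\theta}|y-z|^\theta,\qquad y,z\in\R^d.
\end{equation}
Let $x\in\cX^{n,p}$ be given by \eqref{eq:x}, and set
\begin{align}
\tilde u^m&=\sum_{j=m}^k\binom jm\Phi_{j-m}\cdot u^j,\qquad1\le m\le k,\label{eq:utilde}\\
\tilde A_t&=f(x_0)+\int_0^t\Phi_0\cdot\mathrm{d}A+\sum_{j=1}^k\int_0^t\Phi_j\cdot u^j\dd s,\notag
\end{align}
where the first integral is a Young integral and the products are those of Lemma \ref{lem:prod}. Then $\tilde A\in\mathbb{A}^{n-k,p/\nu}$ and $\tilde u^m\in\D^{n-k+m,p/\nu}(\cH_m)$. For every $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:ito}
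f(x_t)=\tilde A_t+\sum_{m=1}^k\int_0^t\tilde u^m\,\delta Z^m .
\end{equation}
In particular, $f(x)\in\cX^{n-k,p/\nu}$.
\end{theorem}

\begin{proof}
Choose $q$ such that
\[
2<q<\min\Big\{\frac1{\sigma_1},\ \frac\theta{\sigma_k},\ \frac r{r-1}\Big\}.
\]
This is possible because $\theta>2\sigma_k$ and $r<2$. By Lemma \ref{lem:prod}(a), $V^q$ multiplies all the spaces $\Sob^{\sigma_j}$ and $\cH_j$, and $V^{q/\theta}$ multiplies $\Sob^{\sigma_k}$ and $\cH_k$. Condition \eqref{eq:holder} implies $|\partial^cf(y)|\lesssim(1+|y|)^{\nu-c}$ for $c\le n+1$. Together with Proposition \ref{prop:path}, it also gives
\begin{equation}\label{eq:fconv}
\partial^cf(x^\pi)\to\partial^cf(x)\quad\text{almost surely in }
\begin{cases}V^q,&c\le n,\\ V^{q/\theta},&c=n+1,\end{cases}
\end{equation}
with norms $\lesssim(1+\|x\|_{V^q})^{\nu-c}$. In particular, $\Phi_l\in\Sob^{\sigma_l}$ for $l\ge1$, and all the expressions in the statement are defined.

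\medskip
\emph{Step 1: Riemann sums.} Let $G_i=\partial f(x_{t_i})$, which belongs to $\D^{n,p/(\nu-1)}(\R^d)$. Define $\Phi_l^\pi$, $\tilde u_\pi^m$, and $\tilde A_\pi$ as above, with $x^\pi$ and $\nabla_\pi^lx$ in place of $x$ and $\tr^lx$. By Fa\`a di Bruno's formula and \eqref{eq:mult}, $\Phi_l^\pi=\sum_i\one_{I_i}\nabla^lG_i$. Thus $\tilde u_\pi^m\in\D^{n-k+m,p/\nu}(\cH_m)$ and $\tilde A_\pi(t)\in\D^{n-k,p/\nu}$. Since $\nu/p<1$, formula \eqref{eq:factor} applies on every $I_i$. For $t\in\pi$, it gives
\begin{equation}\label{eq:riemann}
\sum_{t_i<t}G_i\cdot(x_{t_{i+1}}-x_{t_i})=\tilde A_\pi(t)-f(x_0)+\sum_{m=1}^k\int_0^t\tilde u_\pi^m\,\delta Z^m .
\end{equation}
By Taylor's formula, the left-hand side differs from $f(x_t)-f(x_0)$ by at most
\[
C\big(1+\sup_s|x_s|\big)^{\nu-2}\sum_i|x_{t_{i+1}}-x_{t_i}|^2,
\]
which tends to zero in probability by Proposition \ref{prop:path}.

\medskip
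\emph{Step 2: The integrands.} Let $1\le m\le k$ and $b\le n-k+m$. By the Leibniz and chain rules, $D^b\tilde u_\pi^m$ is a finite sum, independent of $\pi$ in its form, of terms
\begin{equation}\label{eq:term}
\partial^cf(x^\pi)\big[y_1^\pi,\dots,y_{c-1}^\pi,D^{b'}u^j\big],\qquad m\le j\le k,
\end{equation}
up to permutations of the variables of $\fH^{\otimes b}$. Each $y^\pi$ is either $(D^ax)^\pi$ with $a\ge1$, or $D^a\nabla_\pi^lx$ with $a\ge0$ and $l\ge1$. The indices $l$ add up to $j-m$, and the indices $a$ add up to $b-b'$. The total order of the factors $y^\pi$ is therefore
\begin{equation}\label{eq:count}
(j-m)+(b-b')\le n-(k-j)-b'\le n .
\end{equation}
This has three consequences.
\begin{enumerate}[label=(\roman*)]
\item Every factor $D^a\nabla_\pi^lx$ has $a+l\le n$. By Proposition \ref{prop:trace}, it converges in $L^p(\Omega;\Sob^{\sigma_l})$.
\item Every factor $(D^ax)^\pi$ with $a\le n-1$ converges in $L^p(\Omega;V^q)$, by Proposition \ref{prop:path}. The value $a=n$ occurs only in the term $\partial^2f(x^\pi)[(D^nx)^\pi,u^k]$, where $m=k$. In that term, $(D^nx)^\pi\otimes u^k$ converges in $L^{p/2}(\Omega;\cH_k)$ by Lemma \ref{lem:top}.
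\item One has $c\le n+1$, and $c=n+1$ forces $j=k$. Hence $\partial^cf(x^\pi)$ is always a multiplier of $\cH_j$, and \eqref{eq:fconv} gives convergence in the multiplier norm.
\end{enumerate}
In \eqref{eq:term}, apply first $\partial^cf(x^\pi)$ and the factors from (ii) to $D^{b'}u^j$. By Lemma \ref{lem:prod}(a), the result stays in $\cH_j$. By Lemma \ref{lem:prod}(c), the factors from (i) then take it to $\cH_m$. The first factor converges almost surely and is dominated by an element of $L^{p/(\nu-c)}$. The remaining $c$ factors converge in $L^p$, or jointly in $L^{p/2}$ in the exceptional term. By H\"older's inequality and dominated convergence, \eqref{eq:term} converges in $L^{p/\nu}(\Omega;\cH_m)$. For $b=0$, the limit of the sum is $\tilde u^m$. Consequently,
\[
\tilde u_\pi^m\to\tilde u^m\quad\text{in }\D^{n-k+m,p/\nu}(\cH_m).
\]

\medskip
\emph{Step 3: The drift.} Let $b\le n-k$. The derivative $D^b\int_0^\cdot\Phi_j^\pi\cdot u^j\dd s$ is a sum of integrals of terms \eqref{eq:term} with $m=0$. The count \eqref{eq:count} remains valid, and the exceptional term does not occur. By Lemma \ref{lem:prod}(b), the product of the factors from (i) converges in $\Sob^{\sigma_j}$. As before, the product of the others converges in $\cH_j$. By Lemma \ref{lem:prod}(d), the integrals converge in $L^{p/\nu}(\Omega;V^r)$.

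The derivative $D^b\int_0^\cdot\Phi_0^\pi\cdot\mathrm{d}A$ is a sum of integrals against $D^{b'}A$. Their integrands are products of $\partial^cf(x^\pi)$ with $c\le n$ and of factors $(D^ax)^\pi$ with $a\le n-1$, so they converge in $V^q$. By \eqref{eq:young}, these integrals also converge in $L^{p/\nu}(\Omega;V^r)$. Since $D$ is closed and all the approximating paths are continuous, $\tilde A\in\mathbb{A}^{n-k,p/\nu}$ and $\tilde A_\pi(t)\to\tilde A_t$ in $L^{p/\nu}$.

\medskip
\emph{Step 4: The limit.} Take partitions that contain $t$. By Step 2 and Meyer's inequality, the Skorokhod integrals in \eqref{eq:riemann} converge in $L^{p/\nu}$ to those in \eqref{eq:ito}. Steps 1 and 3 complete the proof.
\end{proof}

The basic case is $n=k$. Time-dependent functions are covered by adding $t$ as a coordinate of $x$. By letting $n$ and $p$ vary, one sees that the processes whose coefficients lie in all the spaces in \eqref{eq:x} are stable under smooth functions with polynomially bounded derivatives.

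If the integrands are functions in the critical Lebesgue spaces, the H\"older condition \eqref{eq:holder} is not needed, and the drift remains absolutely continuous.

\begin{theorem}\label{thm:leb}
Let $n\ge k$ and $n+1\le\nu<p<\infty$. Let $f$ and $\partial_tf$ be continuous on $[0,T]\times\R^d$, let $f(t,\cdot)\in\mathscr{C}^{n+1}(\R^d)$ for every $t$, and suppose that the spatial derivatives satisfy
\[
|\partial^cf(t,y)|\le C(1+|y|)^{\nu-c},\qquad0\le c\le n+1.
\]
Let $x_0\in\D^{n,p}(\R^d)$, let $u^j\in\LL_j^{n+j,p}(\R^d)$ for $0\le j\le k$, and set $x_t=x_0+\sum_{j=0}^k\int_0^tu^j\,\delta Z^j$. Define $\tilde u^m$ for $0\le m\le k$ by \eqref{eq:Phi} and \eqref{eq:utilde}, with the derivatives of $f$ evaluated at $(s,x_s)$. Then $\tilde u^m\in\LL_m^{n-k+m,p/\nu}$ and, for every $t\in[0,T]$, almost surely,
\[
f(t,x_t)=f(0,x_0)+\int_0^t\partial_tf(s,x_s)\dd s+\sum_{m=0}^k\int_0^t\tilde u^m\,\delta Z^m .
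\]
\end{theorem}

\begin{proof}
The process $x$ belongs to $\cX^{n,p}$ with $A_t=x_0+\int_0^tu^0\dd s$, so the results of Section \ref{sec:int} apply. Let $f_i(y)=|I_i|^{-1}\int_{I_i}f(s,y)\dd s$. Integration by parts gives
\begin{multline*}
f(t_{i+1},x_{t_{i+1}})-f(t_i,x_{t_i})=f_i(x_{t_{i+1}})-f_i(x_{t_i})\\
+\int_{I_i}\Big[\frac{s-t_i}{|I_i|}\,\partial_tf(s,x_{t_{i+1}})+\frac{t_{i+1}-s}{|I_i|}\,\partial_tf(s,x_{t_i})\Big]\dd s .
\end{multline*}
For $t\in\pi$, the sum of the last terms over $t_i<t$ tends to $\int_0^t\partial_tf(s,x_s)\dd s$ by continuity. Apply Step 1 of the previous proof to the other terms, with $G_i=\partial f_i(x_{t_i})$. It remains to show that $\tilde u_\pi^m\to\tilde u^m$ in $\LL_m^{n-k+m,p/\nu}$ for $0\le m\le k$.

The derivatives of $\tilde u_\pi^m$ are again sums of terms \eqref{eq:term}, in which the first factor is now $g_\pi=\sum_i\one_{I_i}\partial^cf_i(x_{t_i})$. The factors from (i) converge in $L^p(\Omega;L^{2/(l\gamma)})$ by \eqref{eq:sob}. The factors from (ii) converge in $L^p(\Omega;L^\infty)$, except in the exceptional term, to which the second part of Lemma \ref{lem:top} applies. Since
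\[
H_j+\frac{(j-m)\gamma}2=H_m,
\]
H\"older's inequality shows that the tensor product $w_\pi$ of all the factors other than $g_\pi$ converges in $L^{p/c}(\Omega;L^{1/H_m}(0,T))$ to some $w$.

For each closed ball $B$, the map $s\mapsto\partial^cf(s,\cdot)\in\mathscr{C}(B)$ is bounded and measurable. The Lebesgue differentiation theorem and the continuity of $x$ show that, along any sequence of partitions with vanishing mesh, $g_\pi(s)\to g(s):=\partial^cf(s,x_s)$ for almost every $(s,\omega)$. Also, $|g_\pi|\le C(1+\sup_s|x_s|)^{\nu-c}$. In the decomposition
\[
g_\pi w_\pi-gw=g_\pi(w_\pi-w)+(g_\pi-g)w,
\]
both terms thus tend to zero in $L^{p/\nu}(\Omega;L^{1/H_m}(0,T))$, the first by H\"older's inequality and the second by dominated convergence.
\end{proof}

The Rosenblatt case is obtained with $n=k=2$, $d=1$, $u^0=\vartheta$, $u^1=2c_H^R\varphi$, and $u^2=c_H^R\psi$, see \eqref{eq:dict}.

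\begin{corollary}\label{cor:ros}
Let $f\in\mathscr{C}^2([0,T]\times\R)$ be such that $f(t,\cdot)\in\mathscr{C}^3(\R)$ and $|\partial^3f(t,y)|\le C(1+|y|^\alpha)$ with $\alpha\ge0$. Let $p>\alpha+3$ and $x_0\in\R$, and let
\[
\vartheta\in L^1(0,T;\D^{2,p}),\qquad\varphi\in L^{\frac2{1+H}}(0,T;\D^{3,p}),\qquad\psi\in L^{\frac1H}(0,T;\D^{4,p}).
\]
If $x$ is given by \eqref{eq:CDP}, then $f(t,x_t)$ is of the form \eqref{eq:CDP} with the initial value $f(0,x_0)$ and the coefficients
\begin{align*}
\tilde\vartheta&=\partial_tf+\partial f\,\vartheta+2c_H^R\,\partial^2f\,(\tr^1x)\,\varphi+c_H^R\big(\partial^2f\,\tr^2x+\partial^3f\,(\tr^1x)^2\big)\psi,\\
\tilde\varphi&=\partial f\,\varphi+\partial^2f\,(\tr^1x)\,\psi,\qquad\qquad\tilde\psi=\partial f\,\psi,
\end{align*}
where the derivatives of $f$ are evaluated at $(s,x_s)$.
\end{corollary}

\begin{remark}
Corollary \ref{cor:ros} is compared with \cite[Proposition 5]{CDP}.
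\begin{enumerate}[label=(\roman*)]
\item Only the integrability statements in conditions (X1)--(X3) of \cite{CDP} are kept, with any $p>\alpha+3$ in place of the exponents $2(\alpha+2)$ and $4(\alpha+2)$. The pointwise parts of (X2) and (X3), conditions (X4)--(X7), and the H\"older continuity of $x$ are all removed. The Skorokhod integrals exist in $L^{p/(\alpha+3)}$, and so in $L^2$ if $p\ge2(\alpha+3)$.
\item The growth constant $C$ is taken independent of $t$. In \cite{CDP} it may depend on $t$, and uniformity is imposed through (X4) instead. There is no difference if $f$ does not depend on time.
\item Under (X5) and (X7), the diagonal values used in \cite{CDP} agree with $\tr^1x$ and $\tr^2x$. Indeed, the $L^1(\Omega\times[0,T])$-distance from $\nabla_\pi^lx$ to those values, averaged over the translates of a uniform partition, tends to zero by dominated convergence.
\item The removed hypotheses already fail for $\vartheta=\varphi=0$ and $\psi_s=s^{-\beta}$ with $H-1/2<\beta<H$. In this case $x$ is self-similar of index $H-\beta<1/2$, so it is not H\"older continuous of order $1/2$.
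\end{enumerate}
\end{remark}

The derivatives of order $k+1$ are needed to keep the integrators $Z^1,\dots,Z^k$ separate. If a single integrator is acceptable, second derivatives suffice for every Hermite order.

\begin{corollary}
Let $x\in\cX^{1,p}$, and let $v$ be as in \eqref{eq:xv}. Let $f$ satisfy \eqref{eq:holder} with $n=1$, $1-\gamma<\theta\le1$, and $2+\theta\le\nu<p$. Then, for every $t$, almost surely,
\[
f(x_t)=f(x_0)+\int_0^t\partial f(x)\cdot\mathrm{d}A+\int_0^t\partial f(x)\cdot v\,\delta Z^1+\int_0^t\partial^2f(x)[\tr^1x,v]\dd s .
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:trace} and Theorem \ref{thm:main} to \eqref{eq:xv} with $(1,H_1)$ in place of $(k,H)$. This does not change $\gamma$, and $2H_1-1=1-\gamma$.
\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

It is now shown that three features of Theorem \ref{thm:main} with $n=k$ are necessary. In (a) and (b), the leading integral in \eqref{eq:ito} fails to exist even as an element of $L^1(\Omega)$.

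\begin{proposition}\label{prop:sharp}
Let $k\ge1$ and $H\in(1/2,1)$.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $0<\theta<2H-1$. There exist $r<2$, a process \eqref{eq:x} whose coefficients satisfy the assumptions for all $n$ and $p$, and a function $f\in\mathscr{C}_b^{k+1}(\R)$ with a $\theta$-H\"older derivative of order $k+1$, such that $\int_0^Tf'(x)u^k\,\delta Z^k$ does not exist. If $k\ge2$ and $\theta<H-1/2$, then $A$ can be chosen affine in $t$.
\item Let $0\le j\le k$ and $f(y_1,y_2)=y_1y_2$. There exists an $\R^2$-valued process $x=\sum_{i=0}^k\int_0^\cdot u^i\,\delta Z^i$ such that $u^j\in L^\infty(0,T;\D^{k+j-1,p})$ for all $p$, the other integrands are bounded and deterministic, and $\int_0^T\partial f(x)\cdot u^k\,\delta Z^k$ does not exist.
\item There exists a deterministic $u\in\cH_k$ such that, for $x=\int_0^\cdot u\,\delta Z^k$ and $f(y)=y^2$, the function $t\mapsto\E\tilde A_t$ has unbounded variation.
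\end{enumerate}
\end{proposition}

\begin{proof}
Since $K_1^*$ is onto $\Sob^{\sigma_1}$, there is a unit vector $h\in\fH$ such that $K_1^*h$ equals a constant $c>0$ on $[0,T]$. Let $X=W(h)$. If $\Delta=\int_0^Tw\,\delta Z^j$ exists, then duality and \eqref{eq:mult} give
\begin{equation}\label{eq:test}
\E[\phi(X)\Delta]=c^j\,\E\Big[\phi^{(j)}(X)\int_0^Tw\dd s\Big],\qquad\phi\in\mathscr{C}_c^\infty(\R).
\end{equation}

The following estimate is also used. Let $I$ be an interval, $N>0$, and $\sigma=\sigma_k$. The Fourier transform of $\one_Ie^{\mathrm{i}N\cdot}$ is $\lesssim\min\{|I|,|\xi-N|^{-1}\}$. Splitting the integral at $|\xi|=N/2$ gives $\|\one_Ie^{\mathrm{i}N\cdot}\|_{-\sigma}\lesssim N^{-\sigma}|I|^{1/2}$. By \eqref{eq:sob}, the same norm is $\lesssim|I|^H$. Hence
\begin{equation}\label{eq:osc}
\|\one_Ie^{\mathrm{i}N\cdot}\|_{-\sigma}\lesssim N^{-\mu}|I|^{H-\mu},\qquad0\le\mu\le\sigma .
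\end{equation}

(a) Let $\lambda_m=L^m$, $m\ge1$, for a large integer $L$. Set $f(z)=\sum_m\lambda_m^{-k-1-\theta}\sin(\lambda_mz)$, which has the stated regularity. Suppose that $u^k=u$ is deterministic and that $x=X+b$ for a deterministic H\"older path $b$ of an order above $1/2$. The function
\[
\Psi(z)=\int_0^Tf'(z+b_s)u_s\dd s
\]
is continuous and $2\pi$-periodic by Lemma \ref{lem:prod}(a). Its Fourier coefficient at $\lambda_m$ is $\frac12\lambda_m^{-k-\theta}\int_0^Te^{\mathrm{i}\lambda_mb}u\dd s$. If $\int_0^Tf'(x)u\,\delta Z^k$ exists, then \eqref{eq:test} shows that the product of $\Psi$ and the Gaussian density has an integrable $k$-th derivative. Thus $\Psi^{(k)}$ is locally integrable, and the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:RL}
\lambda_m^{-\theta}\int_0^Te^{\mathrm{i}\lambda_mb_s}u_s\dd s\longrightarrow0 .
\end{equation}
It remains to find admissible coefficients that violate \eqref{eq:RL}.

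Since $\theta<2\sigma$, there exist $\beta\in(1,2)$ and $\mu<\sigma$ with $\beta\mu>\theta$. Take disjoint intervals $Q_m=[s_m,s_m+\ell_m)\subset[0,T]$ with $\ell_m=T/(2m^2)$. Let $N_m=2\pi\lceil\lambda_m^\beta\rceil/\ell_m$, and set
\[
\chi_m(s)=\one_{Q_m}(s)\sin(N_m(s-s_m)),\qquad b=\sum_m\lambda_m^{-1}\chi_m,\qquad u=\sum_m\lambda_m^\theta\ell_m^{-1}\chi_m .
\]
The H\"older constant of order $\zeta$ of $\lambda_m^{-1}\chi_m$ is $\lesssim\lambda_m^{\beta\zeta-1}\ell_m^{-\zeta}$. Hence $b$ is H\"older continuous of every order $\zeta\in(1/2,1/\beta)$. By \eqref{eq:osc}, the series for $u$ converges in $\cH_k$ and
\[
\|\one_Iu\|_{-\sigma}\lesssim|I|^{H-\mu}\sum_m\lambda_m^{\theta-\beta\mu}\ell_m^{\mu-1}\lesssim|I|^{H-\mu}.
\]
Here $H-\mu>1/2$. By Kolmogorov's criterion, $y=\int_0^\cdot u\,\delta Z^k$ and all its Malliavin derivatives are H\"older continuous of a common order above $1/2$, with norms in every $L^p$. Therefore, $A=X+b-y$ belongs to every $\mathbb{A}^{n,p}$ for some $r<2$. With $u^k=u$ and the other integrands zero, $x=X+b$.

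Let $\mathsf{j}(z)=\frac1{2\pi}\int_0^{2\pi}\sin(z\sin s)\sin s\dd s$. Then $\mathsf{j}(1)>0$ and $|\mathsf{j}(z)|\le\min\{1,|z|\}$. Each $Q_{m'}$ consists of whole periods of $\chi_{m'}$, so
\[
\Big|\int_0^Te^{\mathrm{i}\lambda_mb}u\dd s\Big|=\Big|\sum_{m'}\lambda_{m'}^\theta\,\mathsf{j}(\lambda_m/\lambda_{m'})\Big|\ge\lambda_m^\theta\Big(\mathsf{j}(1)-\sum_{a\ge1}L^{-a\theta}-\sum_{a\ge1}L^{-a(1-\theta)}\Big).
\]
For large $L$, this contradicts \eqref{eq:RL}.

If $k\ge2$ and $\theta<\sigma$, take instead $b_s=2\pi s/T$ and $u=\one_{[0,T]}\sum_m\lambda_m^\theta\cos(\lambda_mb)$. This series converges in $\cH_k$ by \eqref{eq:osc}. Set $A=X+b$, $u^k=u$, and $u^1=-J_ku$. By Lemma \ref{lem:red}, $x=X+b$. The expression in \eqref{eq:RL} now equals $T/2$ for every $m$.

(b) Choose $g\in\mathscr{C}_c^{k+j-1}(\R)$ whose distributional derivative of order $k+j$ is not locally integrable. Set
\[
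x_t^1=\int_0^tg(X)\one_{[0,T/2]}\,\delta Z^j,\qquad x_t^2=\int_0^t\one_{[T/2,T]}\,\delta Z^k .
\]
Then $\partial f(x)\cdot u^k=x_{T/2}^1\one_{[T/2,T]}$. If the integral $\Delta$ of this process exists, two applications of \eqref{eq:test} give
\[
\E[\phi(X)\Delta]=c^{k+j}(T/2)^2\,\E[\phi^{(k+j)}(X)g(X)].
\]
As in (a), it follows that $g^{(k+j)}$ is locally integrable, which is a contradiction.

(c) Let $0<\theta<\sigma$ and $w=\one_{[2T/3,T]}\sum_m\lambda_m^\theta\cos(6\pi\lambda_m\cdot/T)$. Then $w\in\cH_k$ by \eqref{eq:osc}. It is not a finite measure, because its Fourier transform is unbounded. The Skorokhod integrals in \eqref{eq:ito} are centered, so $\E\tilde A_t=\E x_t^2=k!\,\|K_k\one_{[0,t]}u\|^2$. For $u=\one_{[0,T/3]}\pm w$, the difference of the two resulting functions is
\[
4\,k!\int_0^tw(s)\,a(s)\dd s,\qquad a(s)=\kappa^k\int_0^{T/3}|s-s'|^{-k\gamma}\dd s' .
\]
The function $a$ is smooth and positive near $[2T/3,T]$, so $wa$ is not a finite measure. Hence at least one of the two functions has unbounded variation.
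\end{proof}

\section{A concluding remark}

The trace and path regularity conditions in earlier It\^o formulas for Rosenblatt integrals are not needed. For Malliavin differentiable integrands, the formula extends to the whole space of paths on which the integrals are defined.

Two borderline questions are not settled here. The first is the endpoint $\theta=2H-1$ in Theorem \ref{thm:main}. The second is the exact smoothness of $f$ that is needed when the integrands are distributions but the initial drift is absolutely continuous. For $k\ge2$, the results above place this threshold between $k+\frac12+H$ and $k+2H$.

\end{document}
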